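# A short proof that decomposable asynchronous games are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gimbert proved that controller synthesis for asynchronous automata with causal memory is decidable for *decomposable* games. This class contains the series-parallel, connectedly communicating, acyclic and four-process games. We give a short, self-contained proof of the full theorem. A strategy is a colouring of the trace monoid subject to a nearest-neighbour rule. A smallest winning colouring avoids a certain kind of finite pattern, while in a decomposable game every infinite colouring contains one. König's lemma then gives an algorithm, which never needs to know or compute the decomposition.

## 1. Introduction

In a distributed game, finitely many finite-state processes synchronise on shared actions. Each process chooses which controllable actions to allow, knowing only its causal past. The processes win if every execution terminates with all of them in final states.

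### Known results

Synthesis with causal memory was shown decidable, in several variants of the model, for:

- series-parallel alphabets, by Gastin, Lerman and Zeitoun [3];
- connectedly communicating processes, by Madhusudan, Thiagarajan and Yang [4];
- acyclic architectures, by Genest, Gimbert, Muscholl and Walukiewicz [5] and by Muscholl and Walukiewicz [6].

The acyclic case is already non-elementary [5]. Gimbert [1] unified these classes, for the termination condition, by proving decidability for decomposable games. He later proved that the general problem is undecidable with six processes [2].

More recent work treats particular classes, such as tree-like architectures [7] and safety Petri games with at most four players [8]. To my knowledge, the proof in [1] is the only previous proof for decomposable games.

### The theorem

**Theorem.** *There is an algorithm that takes a distributed game as input and halts whenever the game is decomposable. Whenever it halts, it either outputs a winning strategy or correctly reports that none exists.*

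Here "decomposable" means *action decomposable*, the most general notion in [1]. No witness of decomposability is part of the input. This is therefore the main theorem of [1, §5.2] at full strength.

### What is new

The contribution is the proof. It removes the three technical components of the original.

1. **The calculus of views.** In [1], the correctness of cut-and-paste on strategies rests on a collection of identities for causal views and on nested case analyses. We express "being a strategy" as a condition on single edges of the trace monoid. Pasting is then correct as soon as the colours agree along the seam.

2. **The Ramsey induction.** In [1], plays are bounded by an induction over subgames. It uses Ramsey's theorem and an analysis of how views stabilise over connected alphabets. We choose one minimal set of letters and apply the pigeonhole principle.

3. **The computation of the decomposition.** The bound in [1] depends on a parameter $k$ of the decomposition, which a separate automata construction computes from the game. Our forbidden patterns are finite, so König's lemma applies, and neither $k$ nor any bound has to be computed. (That construction also shows that membership in the class is decidable. We neither need nor reprove this fact.)

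The notion of lock, the pasting map $\Phi$, and the idea of looking for two similar locks in a smallest strategy are Gimbert's. Local colouring constraints were used in the opposite direction, to prove undecidability, in [2, 8]. The final algorithm is modelled on Wang's compactness argument for the domino problem [10]. No result of [1] is used.

Section 2 recalls the definitions and Section 3 is the whole proof. Section 4 contains complements.

## 2. Definitions

### Traces

Fix a finite set $P$ of processes and a finite alphabet $A$. Each letter $a$ has a nonempty domain $\operatorname{dom}(a)\subseteq P$. Letters with disjoint domains commute. A *trace* is a word up to these commutations, and $M$ is the monoid of traces.

We write $\operatorname{alph}(u)$ for the set of letters of $u$, and say that $u$ is *over* $B$ if $\operatorname{alph}(u)\subseteq B$. The domain of a trace, or of a set of letters, is the union of the domains of its letters. For $R\subseteq P$, put
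$$A[R]=\{a\in A:\operatorname{dom}(a)\subseteq R\}.$$

We use only the following textbook facts [9]. The monoid $M$ is cancellative. The letter occurrences of a trace, called its *events*, are partially ordered. The order is generated by setting $e<f$ when $e$ occurs before $f$ and they share a process. The prefixes of a trace correspond to its downward closed sets of events, and the prefix order corresponds to inclusion.

A trace is *prime* if it has a greatest event. The letter of that event is its *last letter*. The *past* ${\downarrow}e=\{f:f\le e\}$ of an event is a prime prefix. The *view* $\partial_R(u)$ is the least prefix of $u$ containing all events that involve a process of $R$. We write $\partial_p$ for $\partial_{\{p\}}$.

### Games

A *game* consists of:

- for each process $p$, a finite set $S_p$ of states, with an initial state and a set $F_p$ of final states;
- for each letter $a$, a partial function $\delta_a$ from $\prod_{p\in\operatorname{dom}(a)}S_p$ to itself;
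- a set $A_{\mathrm{env}}\subseteq A$ of uncontrollable letters.

Executing $a$ applies $\delta_a$ to the states of the processes in $\operatorname{dom}(a)$ and leaves the other states unchanged. A *play* is a trace that can be executed from the initial states.

A *strategy* $\sigma$ assigns to each process $p$ and each play $u$ a set $\sigma_p(u)$ such that
$$A_{\mathrm{env}}\subseteq\sigma_p(u)\subseteq A\qquad\text{and}\qquad\sigma_p(u)=\sigma_p(\partial_p(u)).$$
A play $a_1\cdots a_n$ is a *$\sigma$-play* if $a_i\in\sigma_p(a_1\cdots a_{i-1})$ for all $i$ and all $p\in\operatorname{dom}(a_i)$. The strategy is *winning* if there are finitely many $\sigma$-plays and every maximal one leaves all processes in final states.

### Locks

Let $Q\subseteq P$. A letter is *$Q$-safe* if its domain is contained in $Q$ or disjoint from $Q$. A prime play $x$ with last letter $b$ is a *$Q$-lock* if:

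> **(L)** Whenever $xv$ is a play and $\operatorname{dom}(v)\cap\operatorname{dom}(b)=\emptyset$, every letter of $v$ is $Q$-safe.

Condition (L) can be decided by a search in the finite graph of global states.

The definition in [1] asks instead that the last letter of every prime play *parallel* to $x$ be $Q$-safe. Two prime traces are parallel if they are incomparable prefixes of a common trace. That condition implies (L), because the past in $xv$ of any event of $v$ is a prime play parallel to $x$. So every lock in the sense of [1] is a lock in our sense, and no generality is lost.

### Decomposable games

For a preorder $\preceq$, write $B'\prec B$ if $B'\preceq B$ and $B\not\preceq B'$. A game is *decomposable* if there are an integer $k\ge1$ and a preorder $\preceq$ on $2^A$, containing inclusion, such that:

> **(D)** Let $st$ be a prime play such that $t\ne\epsilon$ and every process of $\operatorname{dom}(t)$ takes part in at least $k$ events of $t$. Then there are a set $Q\supseteq\operatorname{dom}(t)$ and an event $e$ of $t$, with letter $b$, such that the past of $e$ in $st$ is a $Q$-lock and
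> $$A[Q\setminus\operatorname{dom}(b)]\prec\operatorname{alph}(t).$$

In [1], the event $e$ is specified by the prime prefix $z$ of $t$ that it ends, and its past is written $\partial_{\operatorname{last}(z)}(sz)$.

## 3. The proof

### 3.1 Strategies are tilings

A *colour* is a tuple $(s_p,X_p)_{p\in P}$ with $s_p\in S_p$ and $A_{\mathrm{env}}\subseteq X_p\subseteq A$. It records the state and the current decision of every process. Let $C$ be the finite set of colours.

A colour *enables* $a$ if $\delta_a$ is defined on its states and $a\in X_p$ for all $p\in\operatorname{dom}(a)$. A colour is *losing* if it enables no letter and $s_p\notin F_p$ for some $p$. We also use a *blank* symbol $\bot$, which is not a colour and enables nothing.

A *tiling* is a map $\lambda:M\to C\cup\{\bot\}$ such that $\lambda(\epsilon)$ is a colour carrying the initial states, and the following rule holds for all $u\in M$ and $a\in A$. We write $\lambda_p(u)$ for the component $(s_p,X_p)$ of $\lambda(u)$.

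> **(E)** If $\lambda(u)$ does not enable $a$, then $\lambda(ua)=\bot$. Otherwise $\lambda(ua)$ is a colour, its states result from those of $\lambda(u)$ by executing $a$, and $\lambda_p(ua)=\lambda_p(u)$ for all $p\notin\operatorname{dom}(a)$.

Rule (E) depends only on the triple $(\lambda(u),a,\lambda(ua))$.

The *support* of $\lambda$ is the set of traces that are not blank. It is a prefix-closed set of plays, and (E) gives
$$\lambda_p(uv)=\lambda_p(u)\quad\text{if $uv$ is in the support and }p\notin\operatorname{dom}(v).\tag{1}$$
A tiling is *winning* if its support is finite and it uses no losing colour.

**Lemma 1.** *A game has a winning strategy if and only if it has a winning tiling. The strategy can be computed from the tiling.*

*Proof.* Given a strategy $\sigma$, colour each $\sigma$-play $u$ with the states it reaches and the sets $\sigma_p(u)$. Leave all other traces blank. Rule (E) follows from the definition of $\sigma$-plays and from $\partial_p(ua)=\partial_p(u)$ for $p\notin\operatorname{dom}(a)$.

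Conversely, given a tiling $\lambda$, let $\sigma_p(u)$ be the set $X_p$ in $\lambda(\partial_p(u))$, or $A$ if this value is blank. This defines a strategy. For $u$ in the support, (1) shows that $\sigma_p(u)$ is the set $X_p$ in $\lambda(u)$. By (E) and induction on length, the $\sigma$-plays are exactly the traces in the support.

In both directions, a $\sigma$-play is maximal exactly when its colour enables no letter. So $\sigma$ is winning if and only if $\lambda$ is. ∎

### 3.2 A smallest winning tiling has no repetition

A *repetition* in a tiling $\lambda$ consists of traces $x,y$, a set $Q\subseteq P$ and an integer $m\geq 1$ such that:

- **(R1)** $x$ is a $Q$-lock in the support, $y\ne\epsilon$, and $\operatorname{dom}(y)\subseteq Q$;
- **(R2)** $\lambda(xv)=\lambda(xyv)$ for every $v$ with $|v|\le m$;
- **(R3)** $\lambda(xv)=\bot$ for every $v$ of length $m$ over $A[Q\setminus\operatorname{dom}(b)]$, where $b$ is the last letter of $x$.

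These conditions involve the values of $\lambda$ only on traces of length at most $|xy|+m$.

**Lemma 2.** *In any game, a winning tiling whose support has minimum size has no repetition.*

*Proof.* Let $\lambda$ be a winning tiling with a repetition $(x,y,Q,m)$, and let $b$ be the last letter of $x$. We obtain a smaller winning tiling by copying the colours of the cone $xyM$ onto the cone $xM$.

*Step 1: the colours agree along the seam.* We claim that
$$\lambda(xv)=\lambda(xyv)\quad\text{whenever }\operatorname{dom}(v)\cap\operatorname{dom}(b)=\emptyset.\tag{2}$$
We use induction on $|v|$. The case $v=\epsilon$ is part of (R2). For $v=v'a$, the induction hypothesis and (E) show that the two sides are both blank or both colours.

Suppose they are colours. Then $xv$ is a play. By (L) we can write $v=v_1v_2$, with $v_1$ over $A[Q\setminus\operatorname{dom}(b)]$ and $v_2$ over $A[P\setminus Q]$. Since $xv_1$ is in the support, (R3) gives $|v_1|<m$.

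- For $p\in Q$, (1) and (R2) give $\lambda_p(xv)=\lambda_p(xv_1)=\lambda_p(xyv_1)=\lambda_p(xyv)$.
- For $p\notin Q$, note that $xv=(xv_2)v_1$ and $xyv=(xv_2)yv_1$. So (1) gives $\lambda_p(xv)=\lambda_p(xv_2)=\lambda_p(xyv)$.

This proves (2).

*Step 2: pasting.* Define $\Phi:M\to M$ by
$$\Phi(xw)=xyw,\qquad\Phi(u)=u\ \text{ for }u\notin xM.$$
By cancellativity, $\Phi$ is well defined and injective. Put $\mu=\lambda\circ\Phi$. Then $\mu(\epsilon)=\lambda(\epsilon)$. We check (E) for $\mu$ at each pair $(u,a)$.

If $u=xw$, then $\mu(u)=\lambda(xyw)$ and $\mu(ua)=\lambda(xywa)$. So (E) is inherited from $\lambda$.

If $u\notin xM$, then $\mu(u)=\lambda(u)$, and it suffices to show that $\mu(ua)=\lambda(ua)$. This is immediate unless $ua=xv$ for some $v$. In that case the appended event $a$ belongs to $x$, since $x$ is not a prefix of $u$. This event is maximal in $ua$. Hence it is the greatest event of $x$, and no event of $v$ shares a process with it. So (2) applies, and
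$$\mu(ua)=\lambda(xyv)=\lambda(xv)=\lambda(ua).$$

Thus $\mu$ is a tiling, and it uses only colours used by $\lambda$. The map $\Phi$ injects the support of $\mu$ into that of $\lambda$, and its image misses $x$. So $\mu$ is winning and has a smaller support. ∎

### 3.3 An infinite tiling has a repetition

**Lemma 3.** *In a decomposable game, every tiling with infinite support has a repetition.*

*Proof.* Let $\lambda$ be such a tiling, and let $k$ and $\preceq$ satisfy (D).

*Step 1: a minimal set of letters.* Call a trace $w$ a *factor* if $uw$ is in the support for some $u$. Since the support is prefix-closed, if $ww'$ is a factor then so are $w$ and $w'$. Call $B\subseteq A$ *unbounded* if there are arbitrarily long factors over $B$, and *bounded* otherwise. By hypothesis, $A$ is unbounded. Fix an integer $m$ greater than the length of every factor over a bounded set.

Write $B'\lhd B$ if $B'\subsetneq B$ or $B'\prec B$. This relation has no cycle: it is contained in $\preceq$, so a cycle could have no $\prec$-step and would consist of strict inclusions. We can therefore choose an unbounded $B$ such that every $B'\lhd B$ is bounded. In particular,
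$$\text{every factor over $B$ of length at least $m$ contains every letter of $B$.}\tag{3}$$

For an integer $N$ to be chosen below, take a trace $uw$ in the support with $w$ over $B$ and
$$w=w_1\cdots w_N,\qquad |w_i|=km|A|.$$
All pasts below are taken in $uw$.

*Step 2: each block contains a lock.* Some letter occurs at least $km$ times in $w_i$. Let $f$ be its last occurrence in $w_i$. Write the prime play ${\downarrow}f$ as $st$, where $t$ consists of the events of ${\downarrow}f$ that lie in $w_i$.

Then $t$ is a factor over $B$ of length at least $km$. Cutting it into $k$ pieces of length at least $m$ and applying (3), we see that it contains every letter of $B$ at least $k$ times.

So (D) applies, with $\operatorname{alph}(t)=B$. It gives an event $e_i$ of $w_i$, with letter $b_i$, and a set $Q_i\supseteq\operatorname{dom}(B)$ such that
$$x_i:={\downarrow}e_i\ \text{ is a $Q_i$-lock}\qquad\text{and}\qquad A[Q_i\setminus\operatorname{dom}(b_i)]\prec B.\tag{4}$$

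*Step 3: pigeonhole.* Let $R_i$ be the set of processes involved in the events of $x_i$ that lie in $w$. Then
$$\text{the events of $x_i$ that lie in $u$ are exactly those of }\partial_{R_i}(u).\tag{5}$$
Indeed, an event of $u$ involving a process of $R_i$ is below an event of $x_i$, so $x_i$ contains $\partial_{R_i}(u)$. Conversely, an event of $u$ below $e_i$ is joined to $e_i$ by an increasing chain in which consecutive events share a process. The last event of this chain inside $u$ involves a process of $R_i$.

Define the *type* of $i$ to consist of $b_i$, $Q_i$, $R_i$, and the map $v\mapsto\lambda(x_iv)$ on traces of length at most $m$. The number of possible types is finite and independent of $N$. Choose $N$ larger than this number, and let $i<j$ have the same type.

Since $b_i=b_j$, we have $e_i<e_j$. Hence $x_j=x_iy$ with $y\ne\epsilon$. By (5), $x_i$ and $x_j$ contain the same events of $u$. So all events of $y$ lie in $w$, and $\operatorname{dom}(y)\subseteq\operatorname{dom}(B)\subseteq Q_i$.

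Thus $(x_i,y,Q_i,m)$ satisfies (R1). It satisfies (R2) because the types are equal. It satisfies (R3) because, by (4) and the choice of $B$, the set $A[Q_i\setminus\operatorname{dom}(b_i)]$ is bounded. ∎

### 3.4 The algorithm

An *$n$-patch* is a map from the traces of length at most $n$ to $C\cup\{\bot\}$ that satisfies the initial condition of a tiling, and satisfies (E) for $|u|<n$. It is *clean* if it uses no losing colour and has no repetition with $|xy|+m\le n$.

There are finitely many $n$-patches, and cleanness is decidable because (L) is. Restricting a clean $(n+1)$-patch gives a clean $n$-patch.

> **Algorithm.** For $n=1,2,\dots$, list the clean $n$-patches.
>
> - If there are none, stop and report that there is no winning strategy.
> - If one of them is blank on all traces of length $n$, extend it by blanks, output the corresponding strategy, and stop.

*Proof of the Theorem.* In the second case, the extended patch is a winning tiling. So the output is a winning strategy, by Lemma 1.

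If a winning strategy exists, Lemmas 1 and 2 give a winning tiling with no repetition. Its restrictions are clean $n$-patches for every $n$, so the first case never occurs. Hence every answer is correct.

Now suppose that the game is decomposable and that the algorithm runs forever. Then there are clean $n$-patches for every $n$. By König's lemma, there is a tiling $\lambda$ whose restrictions are all clean. It has no repetition, since any repetition would appear in one of these restrictions. By Lemma 3, its support is finite. But then its restriction to a large enough $n$ is blank on all traces of length $n$, and the algorithm stops. This is a contradiction. ∎

## 4. Complements

Nothing in this section is needed for the Theorem.

### An explicit bound

Like the proof in [1], ours bounds the length of plays in terms of $k$. The number of types in Lemma 3 is at most
$$T(m)=|A|\cdot4^{|P|}\cdot(|C|+1)^{(|A|+1)^m}.$$
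Put $g(m)=(T(m)+1)\,km|A|$, and consider a tiling with no repetition. Steps 2 and 3 of Lemma 3 show the following: if all factors over the sets $B'\lhd B$ are shorter than $m$, then all factors over $B$ are shorter than $g(m)$.

Apply this along a linear ordering of $2^A$ that extends $\lhd$. If a winning strategy exists, it follows that there is one whose plays are shorter than the $2^{|A|}$-fold iterate of $g$ at $1$.

### Global conditions

Lemmas 2 and 3 and the algorithm do not depend on which colours are declared losing. The Theorem therefore also holds if every play must terminate in a given set of global states while avoiding another given set of global states.

### The classical classes

For completeness we check (D) for the standard examples, following the choices made in [1]. Let $st$ be as in (D). Then $t$ is prime, so $\operatorname{alph}(t)$ is connected under the relation of sharing a process.

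**Acyclic games.** The processes form a rooted tree in which every $\operatorname{dom}(a)$ is connected. Take $k=1$. Let $B\preceq B'$ if every process of $\operatorname{dom}(B)$ lies in the subtree rooted at some process of $\operatorname{dom}(B')$.

The connected set $\operatorname{dom}(t)$ has a top node $p$. Let $Q$ be the subtree rooted at $p$, and let $e$ be an event of $t$ involving $p$. A connected set avoiding $p$ is contained in $Q$ or disjoint from it, which gives (L). The inequality in (D) is strict because $p\notin Q\setminus\operatorname{dom}(b)$.

**Series-parallel games.** The alphabet is split recursively into two parts, down to singletons. At a *parallel* node, every letter of one part commutes with every letter of the other. At a *series* node, no such pair commutes. Let $\widehat B$ be the least node containing $B$, with $\widehat\emptyset=\emptyset$. Take $k=1$, and let $B\preceq B'$ if $\widehat B\subseteq\widehat{B'}$.

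Let $H$ be the least node containing $\operatorname{alph}(t)$, let $Q=\operatorname{dom}(H)$, and let $e$ be the greatest event of $t$. A letter outside $H$ commutes with all letters of $H$ or with none. So a letter whose domain avoids $\operatorname{dom}(b)$ either belongs to $H$ or has domain disjoint from $Q$. This gives (L), and also $A[Q\setminus\operatorname{dom}(b)]\subseteq H$. By connectedness, $H$ is a leaf or a series node. Hence $A[Q\setminus\operatorname{dom}(b)]$ is empty or lies in the child of $H$ containing $b$, which gives the strict inequality.

**Connectedly communicating games.** Here there is a $k$ such that, for every prime play $uvw$, if some process takes part in at least $k$ events of $v$, then $\operatorname{dom}(w)\subseteq\operatorname{dom}(v)$. Let $B\preceq B'$ if $\operatorname{dom}(B)\subseteq\operatorname{dom}(B')$.

Let $Q=\operatorname{dom}(t)$, and let $e$ be the greatest event of $t$. The strict inequality is clear. For (L), let $stv$ be a play, and let $f$ be an event of $v$ involving some $p\in Q$. Write ${\downarrow}f=s't'v'$ according to the parts $s$, $t$ and $v$. Then $t'$ contains all the events of $t$ that involve $p$, and there are at least $k$ of them. So $\operatorname{dom}(v')\subseteq\operatorname{dom}(t')\subseteq Q$, and the letter of $f$ is $Q$-safe.

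**At most four processes.** Take $k=1$, and let $B\preceq B'$ if $|\operatorname{dom}(B)|\le|\operatorname{dom}(B')|$. Let $e$ be an event of $t$ whose letter $b$ has a domain of maximum size.

If $\operatorname{dom}(b)=\operatorname{dom}(t)$, take $Q=\operatorname{dom}(b)$. Otherwise, connectedness gives $|\operatorname{dom}(b)|\ge2$ and $|\operatorname{dom}(t)|\ge3$, and we take $Q=P$. In both cases (L) is immediate and $|Q\setminus\operatorname{dom}(b)|<|\operatorname{dom}(t)|$.
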